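\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\esssup}{\mathop{\mathrm{ess\,sup}}}
\newcommand{\essinf}{\mathop{\mathrm{ess\,inf}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\Hbasic}{\langle\mathrm{H1}\rangle}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\begin{document}

\title{\Large\textbf{Instability of every solution of the wave equation with large indefinite damping}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Freitas and Krej\v{c}i\v{r}\'{\i}k proved that the wave equation with damping $\alpha a$, where $a$ takes negative values, has some unbounded solution for each large $\alpha$. We show that the initial data may be prescribed in advance. If the undamped system is stable and $a$ is uniformly negative on a ball, then \emph{every} non-zero datum gives exponential growth for \emph{all} sufficiently large $\alpha$. No regularity of the domain or of the coefficients is needed.

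For almost everywhere continuous $a$, and with no stability assumption, we prove that a solution either does not depend on $\alpha$ or has growth rate $(|\essinf a|+o(1))\,\alpha$ outside a discrete set of parameters. On a bounded interval this holds for all bounded $a$, and there the exceptional set cannot be removed.
\end{abstract}

\section{Introduction}

On a connected open set $\Omega\subseteq\Real^d$, $d\geq1$, bounded or not, consider the problem
\begin{equation}\label{wave}
  \psi_{tt}+\alpha\,a\,\psi_t+S_0\psi=0,\qquad
  \psi(0)=\phi_1\in D(S_0),\qquad \psi_t(0)=\phi_2\in\mathcal V .
\end{equation}
Here $\alpha\geq0$, the operator $S_0$ is the Dirichlet realization of $-\Delta+b$ in $L^2(\Omega)$, and $\mathcal V$ is its form domain. The coefficients are real and satisfy the hypothesis of~\cite{FK}:
\begin{description}
\item[$\Hbasic$] \emph{$a\in L^\infty(\Omega)$, \ $b\in L^\infty_{\rm loc}(\Omega)$ \ and \ $b_{\min}:=\essinf b>-\infty$.}
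\end{description}
For a datum $\Phi=\{\phi_1,\phi_2\}$ we then have $\{\psi,\psi_t\}=U_\alpha(t)\Phi$, where $U_\alpha$ is a $C_0$-semigroup on $\mathcal H:=\mathcal V\times L^2(\Omega)$, see~\cite[App.~B]{FK}.

A small damping which changes sign may still stabilize a string~\cite{FZ,BR}. A large one destabilizes it. This was proved for bounded domains by Freitas~\cite{F}, and in general by Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite[Thm.~1]{FK}: if $\Hbasic$ holds and $a_{\min}:=\essinf a<0$, then~\eqref{wave} is unstable for all large~$\alpha$. Bounds on the eigenvalues involved were later obtained in~\cite{KK}. General semigroup arguments turn such spectral information into a dense set of growing solutions, even for semilinear equations~\cite{MST}.

In these results $\alpha$ is chosen first and the datum afterwards. They do not say what happens to a given datum as $\alpha$ increases. It might, for instance, be supported where $a>0$, behind a barrier which becomes stronger together with the instability. We are not aware of earlier work on this question, which is the subject of the present paper.

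We measure the growth of a solution by
$$
  \omega_\alpha(\Phi):=\limsup_{t\to\infty}\,t^{-1}\log\|U_\alpha(t)\Phi\|_{\mathcal H},
$$
and call $\Phi$ \emph{stationary} if $\phi_2=S_0\phi_1=0$. We also put
$$
  S_\mu:=S_0+\mu a,\qquad \beta:=1+|b_{\min}|,\qquad
  m:=-a_{\min},\qquad m_\circ:=\sup_B\,\essinf_B\,(-a),
$$
where $B$ runs over the balls in~$\Omega$. Thus $m_\circ\leq m$, with equality if $a$ is continuous almost everywhere.

\begin{Theorem}\label{Thm.all}
Assume~$\Hbasic$, $a_{\min}<0$ and one of the following conditions:
\begin{itemize}
\item[\emph{(a)}] $m_\circ>0$ and $\inf\sigma(S_{\mu_0})>0$ for some $\mu_0\geq0$;
\item[\emph{(b)}] $m_\circ>m/2$ and $S_0$ has compact resolvent;
\item[\emph{(c)}] $\Omega$ is a bounded interval.
\end{itemize}
Then for every non-stationary $\Phi$ there exists $\alpha_0$ such that $\omega_\alpha(\Phi)>0$ for all $\alpha>\alpha_0$.
\end{Theorem}

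With $\mu_0=0$, the spectral condition in~(a) says exactly that the undamped semigroup is bounded, and then only $\Phi=0$ is stationary. The one in~(b) holds in every bounded domain. Some such condition is necessary: if $\Omega=\Real$, $b=0$ and $a=0$ on $(0,\infty)$, then $g(x-t)$ solves~\eqref{wave} for all $\alpha$ and all $g\in C_0^\infty(0,\infty)$. Our second theorem allows for such solutions and identifies the rate.

\begin{Theorem}\label{Thm.rate}
Assume~$\Hbasic$ and $a_{\min}<0$. Then $\omega_\alpha(\Phi)\leq m\alpha+\beta/2$ for all $\alpha$ and~$\Phi$. Moreover:
\begin{itemize}
\item[\emph{(i)}] If for every $\varepsilon>0$ the restriction of $\phi_2$ to $\{a<a_{\min}+\varepsilon\}$ is non-zero, then $\omega_\alpha(\Phi)/\alpha\to m$ as $\alpha\to\infty$.
\item[\emph{(ii)}] Let $m_\circ=m$, or let $\Omega$ be a bounded interval. For every $\Phi$, either the solution of~\eqref{wave} is independent of $\alpha$, or there is a set $Z$ with no finite accumulation point such that $\omega_\alpha(\Phi)/\alpha\to m$ as $\alpha\to\infty$, $\alpha\notin Z$.
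\end{itemize}
\end{Theorem}

Part~(i) has the same hypotheses as~\cite[Thm.~1]{FK} and implies it, since any $\phi_2$ which is non-zero almost everywhere will do. The set $Z$ in~(ii) cannot be dispensed with (Proposition~\ref{Prop.example}).

As in~\cite{F,FK}, real unstable modes correspond to intersections of the spectrum of $S_\mu$ with the parabola $-(\mu/\alpha)^2$. The key to Theorem~\ref{Thm.all} is to use the \emph{slowest} of them, whose rates are of order $1/\alpha$. They are analytic at $\alpha=\infty$, so a datum which misses them along a sequence $\alpha_n\to\infty$ misses them identically. An anti-locality argument then shows that such a datum is stationary. To allow for essential spectrum, we work with analytic continuations of the resolvent applied to the datum.

Section~\ref{Sec.pre} contains the continuation lemmas. Theorem~\ref{Thm.all} is proved in Section~\ref{Sec.all}, and Theorem~\ref{Thm.rate} and the example in Section~\ref{Sec.rate}. Section~\ref{Sec.remarks} lists what remains open. Two elliptic lemmas are deferred to the appendices.

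From now on $\Hbasic$ and $m>0$ are in force. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. Balls in $\Omega$ are relatively compact in~$\Omega$, square roots are principal, and the positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{Sec.pre}

\subsection{The two-parameter pencil}

Fix $\Phi$. For $(\lambda,\mu)\in\Com^2$ we study the equation
\begin{equation}\label{eq}
  T(\lambda,\mu)\,w=f_\lambda,\qquad
  T(\lambda,\mu):=S_\mu+\lambda^2,\qquad f_\lambda:=\lambda\phi_2-S_0\phi_1 .
\end{equation}

\begin{Lemma}\label{Lem.Laplace}
The Laplace transform of $\psi_t$ is holomorphic in $\re\lambda>\omega_\alpha(\Phi)$, and there it solves~\eqref{eq} with $\mu=\alpha\lambda$.
\end{Lemma}
\begin{proof}
The generator of $U_\alpha$ is closed. Hence the Laplace transform $\{v,w\}$ of $U_\alpha(t)\Phi$ lies in $D(S_0)\times\mathcal V$ and satisfies $\lambda v-w=\phi_1$ and $S_0v+(\lambda+\alpha a)w=\phi_2$. Eliminate~$v$.
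\end{proof}

The operators $T$ and $T^*$ have the same domain, so an inequality $|(u,Tu)|\geq c\|u\|^2$ implies that $T$ is invertible with $\|T^{-1}\|\leq1/c$. Taking the imaginary part of $(u,Tu)$, and in the last line that of $(u,Tu)/\mu$ together with $S_0+\beta\geq1$, we obtain
\begin{align}
  \|T(\lambda,\mu)^{-1}\|&\leq|\im\lambda^2|^{-1}
  &&(\mu\in\Real),\label{est1}\\
  \|T(\alpha z,\alpha^2z)^{-1}\|&\leq\big(\alpha^2(2\re z-m)\,|\im z|\big)^{-1}
  &&(\alpha>0,\ \re z>m/2),\label{est2}\\
  \|T(\sqrt{\beta+s\mu},\mu)^{-1}\|&\leq|\mu|/|\im\mu|
  &&(s>0).\label{est3}
\end{align}

Let $\mathcal R\subset\Com^2$ be the open set where $T$ is invertible. A point of $\Real^2$ is called \emph{regular} (for $\Phi$) if~\eqref{eq} has a holomorphic $L^2(\Omega)$-valued solution in a ball of $\Com^2$ centred at that point. Two such balls, if they meet, have a convex intersection containing a real point. By~\eqref{est1} this intersection meets~$\mathcal R$. The local solutions therefore fit together with $T^{-1}f_\lambda$ into one holomorphic function $w$, defined on an open set $\mathcal O$ which contains $\mathcal R$ and all regular points. Equation~\eqref{eq} is preserved under analytic continuation, because it can be tested against $D(S_0)$.

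We shall also use the following consequence of the Stieltjes inversion formula. For $g\in L^2(\Omega)$,
\begin{equation}\label{Stieltjes}
  z\mapsto(z+a)^{-1}g\ \text{ extends holomorphically to }\re z>\eta
  \quad\Longrightarrow\quad g=0\ \text{ on }\{a<-\eta\}.
\end{equation}

\subsection{Continuation across real points}

We begin with a standard device for holomorphic functions with values in a Hilbert space.

\begin{Lemma}\label{Lem.disc}
\emph{(i)} Let $x\in\Real$ and let $G$ be holomorphic near $\{|z-x|\leq r\}$, with $\|G(z)\|\leq C|\im z|^{-k}$ for an integer $k\geq1$. Then $\|G(z)\|\leq C(3/r)^k$ for $|z-x|\leq r/2$.

\emph{(ii)} Let $G_n$ be holomorphic in an open set $V$ and converge pointwise in $V\setminus\Real$. If $|\im z|^k\|G_n(z)\|$ is bounded on compact subsets of $V$, uniformly in $n$, then the limit extends holomorphically to~$V$.
\end{Lemma}
\begin{proof}
On the circle $|z-x|=r$ we have $|(z-x)^2-r^2|=2r|\im z|$. The maximum principle for $((z-x)^2-r^2)^kG$ gives~(i). Part~(ii) follows by Vitali's theorem.
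\end{proof}

The next lemma passes from a sequence of parameters to a full neighbourhood.

\begin{Lemma}\label{Lem.acc}
Let $p:\Com^2\to\Com^2$ be a polynomial map with real coefficients and non-zero Jacobian at $(x,\theta_0)\in\Real^2$, and let $V$ be a disc centred at~$x$. Suppose that $\|T(p(z,\theta))^{-1}\|\leq C/|\im z|$ for $z\in V\setminus\Real$ and real $\theta$ near~$\theta_0$. Suppose also that $w(p(\cdot,\theta_n))$ extends holomorphically to $V$ for a real sequence $\theta_n\to\theta_0$, $\theta_n\neq\theta_0$. Then $p(x,\theta_0)$ is regular.
\end{Lemma}
\begin{proof}
We may take $\theta_0=0$. Write $F:=w\circ p$ and $y:=|\im z|$. By a Neumann series, $F$ is holomorphic and bounded by $C/y$ for $z\in V$ and complex $|\theta|<cy$. In that region
\begin{equation}\label{Taylor}
  F(z,\theta)=\sum_{k\geq0}F_k(z)\,\theta^k,\qquad \|F_k(z)\|\leq Cc^{-k}y^{-k-1}.
\end{equation}
We claim that each $F_k$ extends holomorphically to~$V$. Assuming this for the indices below~$k$, the functions
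$$
  G_n(z):=\theta_n^{-k}\Big(F(z,\theta_n)-\sum_{j<k}F_j(z)\,\theta_n^j\Big)
$$
are holomorphic in $V$ and tend to $F_k$ off the real axis. They satisfy $\|G_n\|\leq C_ky^{-k-1}$. Indeed, if $|\theta_n|\leq cy/2$ we sum the tail of~\eqref{Taylor}, and otherwise we estimate each term of $G_n$ separately. Lemma~\ref{Lem.disc}(ii) proves the claim.

Now Lemma~\ref{Lem.disc}(i) and~\eqref{Taylor} give $\|F_k\|\leq C^{k+1}$ in a fixed neighbourhood of~$x$. The series thus converges in a polydisc about $(x,0)$, where it continues~$F$.
\end{proof}

Regularity spreads by a form of Hartogs' continuity principle. Let $\Disc$ be the closed disc with diameter $[0,1]$.

\begin{Lemma}\label{Lem.slide}
Let $I\subseteq\Real$ be an interval and let $p$ be a holomorphic map from a neighbourhood of $\Disc\times I$ to $\Com^2$, real at real points. Suppose that $p(\partial\Disc\times I)\subset\mathcal O$, and that $p(\Disc\times\{\theta_1\})\subset\mathcal O$ for one $\theta_1\in I$. Then $p(x,\theta)$ is regular for every $(x,\theta)\in(0,1)\times I$ at which the Jacobian of $p$ is non-zero.
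\end{Lemma}
\begin{proof}
The moments $\oint_{\partial\Disc}z^k\,w(p(z,\theta))\,dz$, $k\geq0$, are holomorphic in a common connected neighbourhood of~$I$. They vanish near $\theta_1$, hence identically. The Cauchy integral over $\partial\Disc$ therefore continues $w\circ p$ to the interior of $\Disc$, holomorphically in both variables.
\end{proof}

\section{Instability of individual solutions}\label{Sec.all}

We first show that a datum of slow growth is at rest where $a$ is very negative.

\begin{Proposition}\label{Prop.rest}
Let $\eta\geq m/2$ and suppose that $\omega_{\alpha_n}(\Phi)\leq\eta\alpha_n$ for a sequence $\alpha_n\to\infty$. Then $\phi_2=0$ on $\{a<-\eta\}$, and $S_0\phi_1=0$ on every ball $B$ with $\esssup_Ba<-\eta$.
\end{Proposition}
\begin{proof}
Let $z$ range over a compact subset of $\{\re z>\eta\}$ and put $y:=|\im z|$. By~\eqref{est2}, the operators $R_n:=(\alpha_n^{-2}S_0+z^2+za)^{-1}$ have norm at most $C/y$. For $y>0$ they converge strongly to $(z^2+za)^{-1}$, because $R_n(z^2+za)u=u-\alpha_n^{-2}R_nS_0u$ for $u\in D(S_0)$. By Lemma~\ref{Lem.Laplace},
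$$
  G_n(z):=\alpha_nw(\alpha_nz,\alpha_n^2z)=zR_n\phi_2-\alpha_n^{-1}R_nS_0\phi_1
$$
extends holomorphically to $\re z>\eta$. Its limit is $(z+a)^{-1}\phi_2$, so the first claim follows from Lemma~\ref{Lem.disc}(ii) and~\eqref{Stieltjes}.

Consequently $u:=R_n\phi_2$ solves $-\Delta u+qu=0$ in $B$, with $q:=b+\alpha_n^2(z^2+za)$. Here $|\re q|\leq C\alpha_n^2$, while $\im q$ has constant sign and modulus at least $c\alpha_n^2y$. Lemma~\ref{Lem.decay} of Appendix~\ref{App.decay} applies with $\cos\vartheta$ a small multiple of $y$ and $Q=c\alpha_n^2y$. On any smaller concentric ball $B'$ it gives
$$
  \alpha_n\|R_n\phi_2\|_{L^2(B')}\leq C\alpha_n\,y^{-1}e^{-c\alpha_ny}.
$$
This is at most $Cy^{-2}$ and tends to zero. Hence the restriction of $\alpha_nG_n$ to $B'$ is bounded by $Cy^{-2}$ and tends to $-(z^2+za)^{-1}S_0\phi_1$. We conclude as before.
\end{proof}

The next step takes us from one ball to the whole domain. Its idea, continuation to parameters for which the equation forces rigidity, goes back to the proofs of anti-locality of square roots of elliptic operators~\cite{SG,Masuda}.

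\begin{Proposition}\label{Prop.anti}
Let $B$ be a ball and $J\subset(0,\infty)$ a non-empty open interval with $\esssup_Ba<-\sup J$. Suppose that $\phi_2=S_0\phi_1=0$ on $B$ and that, for every $s\in J$, the function
$$
  W_s(\mu):=w(\sqrt{\beta+s\mu},\mu),\qquad\mu\in\Com\setminus\Real,
$$
extends holomorphically across some half-line $(\mu_s,\infty)$. Then $a\,w(\lambda,0)=0$ for all large~$\lambda$, and the solution of~\eqref{wave} is independent of~$\alpha$.
\end{Proposition}
\begin{proof}
Fix $s\in J$ and take $k_0\geq3$ so large that $G(k):=W_s(k^2)$ is holomorphic in $\re k>k_0-2$. There $\|G(k)\|\leq C|k|^3/|\im k|$ by~\eqref{est3}. Lemma~\ref{Lem.disc}(i), applied on unit discs, improves this to
$$
  \|G(k)\|\leq C|k|^3\qquad(\re k\geq k_0).
$$
In $B$ we have $-\Delta G+qG=0$ with $q:=b+\beta+k^2(a+s)$, and $a+s\leq-\delta<0$. If $k=k_0+iy$ and $|y|>k_0$, then $\re q\geq\delta(y^2-k_0^2)$.

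Let $\chi\in C_0^\infty(B)$. The function $F(k):=k^{-3}(\chi,G(k))$ is bounded and holomorphic in $\re k\geq k_0$, and $|F(k_0+iy)|\leq Ce^{-c|y|}$ by Lemma~\ref{Lem.decay}. But a non-zero bounded holomorphic function in this half-plane satisfies
$$
  \int_\Real\frac{\log|F(k_0+iy)|}{1+y^2}\,dy>-\infty,
$$
see~\cite[Chap.~III]{Koosis}. So $F=0$, and $W_s(\mu)$ vanishes on $B$ for all non-real~$\mu$.

The function $(\nu,\mu)\mapsto w(\sqrt{\beta+\nu},\mu)|_B$ is holomorphic near the origin. It vanishes on the lines $\nu=s\mu$, $s\in J$, hence identically. For real $\lambda$ near $\sqrt\beta$ and small $\mu$,
$$
  w(\lambda,\mu)=\sum_{j\geq0}(-\mu)^jK^jw(\lambda,0),\qquad K:=(S_0+\lambda^2)^{-1}a .
$$
Thus all $K^jw(\lambda,0)$ vanish on $B$, and Lemma~\ref{Lem.ucp} of Appendix~\ref{App.ucp} yields $a\,w(\lambda,0)=0$. By analyticity this persists for all $\lambda\geq\sqrt\beta$. By Lemma~\ref{Lem.Laplace}, the solution with $\alpha=0$ satisfies $a\psi_t=0$, so it solves~\eqref{wave} for every~$\alpha$.
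\end{proof}

\begin{Corollary}\label{Cor.stat}
If, in addition, $[0,\infty)\not\subseteq\sigma(S_{\mu_0})$ for some real $\mu_0$, then $\Phi$ is stationary.
\end{Corollary}
\begin{proof}
For large $\lambda$ we have $(S_{\mu_0}+\lambda^2)^{-1}f_\lambda=w(\lambda,0)$, and this function vanishes on~$B$. The set of complex $\lambda$ for which $S_{\mu_0}+\lambda^2$ is invertible is connected, since it meets the imaginary axis. We may therefore replace $\lambda$ by $-\lambda$. Taking even and odd parts, we find that $(S_{\mu_0}+\zeta)^{-1}g$ vanishes on $B$ for all large $\zeta$, where $g$ is either $\phi_2$ or $S_0\phi_1$. Differentiating in $\zeta$ and applying Lemma~\ref{Lem.ucp} with $\rho=1$, we get $g=0$.
\end{proof}

If $S_0$ has compact resolvent, there are real-analytic functions $E_j(\mu)$ and $u_j(\mu)$ on $\Real$ which give the eigenvalues and an orthonormal eigenbasis of $S_\mu$ \cite[Thm.~VII.3.9]{Kato}.

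On a bounded interval the eigenvalues are simple. Indeed, the constant Wronskian of two eigenfunctions with the same eigenvalue, divided by the distance to an endpoint, is integrable by Hardy's inequality, so it is zero. Hence the $E_j$ keep their order, a fact exploited similarly in~\cite{KS,Hillairet}. In this case \cite[Prop.~1]{FK} states that, for every~$j$,
\begin{equation}\label{slopes}
  \lim_{\mu\to+\infty}E_j(\mu)/\mu=a_{\min},\qquad
  \lim_{\mu\to-\infty}E_j(\mu)/\mu=a_{\max}:=\esssup a .
\end{equation}

\begin{Lemma}\label{Lem.branch}
Let $S_0$ have compact resolvent.

\emph{(i)} Let $E_j(0)>0$. Suppose that~\eqref{eq} is solvable at $(\sqrt{-E_j(\mu)},\mu)$ for all $\mu$ in a bounded infinite subset of $\{E_j<0\}$. Then $u_j(\mu)$ is orthogonal to $\phi_2$ and $S_0\phi_1$ for all $\mu\in\Real$.

\emph{(ii)} Let $\Omega$ be a bounded interval and let $a$ be non-constant. If this orthogonality holds for all $j$ with $E_j(0)>0$, then $\Phi$ is stationary.
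\end{Lemma}
\begin{proof}
(i) Solvability gives $(u_j,f_\lambda)=0$, whence
$$
  E_j\,|(u_j,\phi_2)|^2+|(u_j,S_0\phi_1)|^2=0
$$
on the given set. By analyticity this holds on all of~$\Real$. Since $E_j>0$ near $\mu=0$, both inner products vanish there, and so everywhere.

(ii) Let $g$ be $\phi_2$ or $S_0\phi_1$. For every $\mu$ it is a combination of the $u_j(\mu)$ with $j$ in a fixed finite set. Thus $g\in D(S_0)$, and~\eqref{slopes} gives $(\mu^{-1}S_\mu-a_{\min})g\to0$ as $\mu\to+\infty$. This means that $ag=a_{\min}g$. Likewise $ag=a_{\max}g$, so $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.all}]
Suppose that $\omega_{\alpha_n}(\Phi)\leq0$ for a sequence $\alpha_n\to\infty$. We must show that $\Phi$ is stationary.

\emph{Case} (a). By continuity we may assume $\mu_0>0$. Put $c_0:=\inf\sigma(S_{\mu_0})$ and $\nu:=\mu-\mu_0$. For real $h$,
$$
  \nu^{-1}T(h\mu,\mu)=\nu^{-1}(S_{\mu_0}+h^2\mu_0^2)+a+2h^2\mu_0+h^2\nu .
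$$
Taking imaginary parts gives
$$
  \|T(h\mu,\mu)^{-1}\|\leq\frac{2|\nu|}{c_0\,|\im\mu|}
  \qquad\text{if }\ h^2|\nu|^2\leq c_0/2 .
$$
For $h=1/\alpha_n$, the function $w(h\mu,\mu)$ extends holomorphically to $\re\mu>0$ by Lemma~\ref{Lem.Laplace}. We apply Lemma~\ref{Lem.acc} to $p(\mu,h):=(h\mu,\mu)$ at $h=0$, and find that all points $(0,\mu)$ with $\mu>0$ are regular.

Let $I:=[\mu_0,\mu_1]$ with any $\mu_1>\mu_0$, and let $p(z,\mu):=(\ell+z(L-\ell),\mu)$. For small $\ell>0$ and large $L$, the sets $\{\ell\}\times I$ and $\{L\}\times I$ lie in~$\mathcal O$. By~\eqref{est1}, so does the rest of $p(\partial\Disc\times I)$. Also $p(\Disc\times\{\mu_0\})\subset\mathcal R$, as $c_0>0$. Lemma~\ref{Lem.slide} shows that
\begin{equation}\label{quadrant}
  \text{all points $(\lambda,\mu)$ with $\lambda>0$ and $\mu\geq\mu_0$ are regular.}
\end{equation}

The points $(0,\mu)$ are regular for the datum $\{\phi_1,-\phi_2\}$ as well, with the solution $w(-\lambda,\mu)$. So~\eqref{quadrant} holds for this datum too. Add and subtract the two solutions, and put $\lambda^2=\mu z$. It follows that, for $g=\phi_2$ and $g=S_0\phi_1$,
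$$
  z\mapsto(\mu^{-1}S_0+a+z)^{-1}g
$$
extends holomorphically to $\re z>0$ whenever $\mu\geq\mu_0$. It is bounded by $\|g\|/|\im z|$ and tends to $(z+a)^{-1}g$ as $\mu\to\infty$. By Lemma~\ref{Lem.disc}(ii) and~\eqref{Stieltjes},
\begin{equation}\label{rest}
  \phi_2=S_0\phi_1=0\quad\text{on }\{a<0\}.
\end{equation}
Since $m_\circ>0$, properties~\eqref{quadrant} and~\eqref{rest} give the hypotheses of Proposition~\ref{Prop.anti} with $J=(0,m_\circ/2)$. Corollary~\ref{Cor.stat} concludes this case.

\emph{Cases} (b) \emph{and} (c). Let $E_j(0)>0$ and suppose that $E_j(\mu')<0$ for some $\mu'>0$. Between $\mu'$ and the preceding zero of $E_j$, the function $\sqrt{-E_j(\mu)}/\mu$ takes the value $1/\alpha_n$ for every large~$n$. By Lemmas~\ref{Lem.Laplace} and~\ref{Lem.branch}(i), $u_j(\mu)$ is orthogonal to $\phi_2$ and $S_0\phi_1$ for all~$\mu$. In view of~\eqref{slopes} and Lemma~\ref{Lem.branch}(ii), this settles~(c) for non-constant~$a$. A constant $a$ is covered by~(b).

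In case~(b), choose $B$ with $\esssup_Ba<-m/2$. By Proposition~\ref{Prop.rest}, $\phi_2=S_0\phi_1=0$ on~$B$. Fix $s\in J:=(0,m/2)$. The operator $(S_\mu+\beta+s\mu)^{-1}$ is meromorphic in $\mu$, with real simple poles by~\eqref{est3}. The residue at a pole annihilates the range of $S_\mu+\beta+s\mu$. This range is the orthogonal complement of those $u_j(\mu)$ for which $E_j(\mu)=-\beta-s\mu$.

By the previous orthogonality, only the finitely many $j$ with $E_j(0)\leq0$ can therefore produce a positive pole of~$W_s$. Each produces at most one, since $E_j'=(u_j,au_j)$ gives
$$
  \frac{d}{d\mu}\,\frac{E_j(\mu)+\beta}{\mu}=-\frac{(u_j,(S_0+\beta)u_j)}{\mu^2}<0 .
$$
Hence Proposition~\ref{Prop.anti} and Corollary~\ref{Cor.stat} apply again.
\end{proof}

\begin{Remark}
The assumption $m_\circ>0$ was not used to derive~\eqref{rest}. Without it, the conclusion in case~(a) still holds for every datum which violates~\eqref{rest}.
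\end{Remark}

\section{More on the growth rate}\label{Sec.rate}

\subsection{Asymptotics for large damping}

\begin{proof}[Proof of Theorem~\ref{Thm.rate}]
The quantity $\mathcal E:=(\psi,(S_0+\beta)\psi)+\|\psi_t\|^2$ is equivalent to the squared norm of $\mathcal H$, and
$$
  \mathcal E'=2\beta\re(\psi,\psi_t)-2\alpha(\psi_t,a\psi_t)\leq(\beta+2m\alpha)\,\mathcal E .
$$
This gives the upper bound. Together with Proposition~\ref{Prop.rest}, it proves~(i).

For~(ii), let $m/2\leq\eta<m$ and $Z_\eta:=\{\alpha>0:\omega_\alpha(\Phi)\leq\eta\alpha\}$. We claim that the solution is independent of $\alpha$ if $Z_\eta$ has arbitrarily large accumulation points.

Let $\alpha_*>0$ be an accumulation point. By~\eqref{est2} and Lemmas~\ref{Lem.Laplace} and~\ref{Lem.acc}, applied with $p(z,\alpha):=(\alpha z,\alpha^2z)$, the points $(\alpha_*x,\alpha_*^2x)$ with $x>\eta$ are regular. For $s>\eta$, let $x(s)>s$ solve $\alpha_*^2x(x-s)=\beta$, and put $M(s):=\alpha_*^2x(s)$. Now consider
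$$
  p(z,s):=\Big(\sqrt{\beta+szM(s)},\ zM(s)\Big),\qquad z\in\Disc,\quad s\in(\eta,\infty).
$$
The point $p(1,s)=(\alpha_*x(s),\alpha_*^2x(s))$ is regular. The points with $z=0$ or $z\notin\Real$ lie in $\mathcal R$, see~\eqref{est3}. If $s>m$, so do those with $z\in[0,1]$, because then $T\geq1$. By Lemma~\ref{Lem.slide}, the point $(\sqrt{\beta+s\mu},\mu)$ is regular for $s>\eta$ and $0<\mu<M(s)$. As $M(s)>\eta\alpha_*^2$ and $\alpha_*$ is arbitrarily large, it is regular for all $\mu>0$.

If $m_\circ=m$, choose $B$ with $\esssup_Ba<-\eta$. The claim then follows from Propositions~\ref{Prop.rest} and~\ref{Prop.anti}, with $J$ a short interval to the right of~$\eta$. Otherwise $\Omega$ is a bounded interval and $a$ is not constant. By~\eqref{slopes}, the point $(\sqrt{-E_j(\mu)},\mu)$ is then regular for each $j$ and all large $\mu$, and the claim follows from Lemma~\ref{Lem.branch}.

Suppose that the solution does depend on $\alpha$, and let $\eta_k\uparrow m$. By the claim, there are $r_k\uparrow\infty$ such that $Z_{\eta_k}\cap[r_k,\infty)$ has no finite accumulation point. The union of these sets is the required set~$Z$.
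\end{proof}

\subsection{An example}

In view of Theorem~\ref{Thm.all}, one might expect that $Z$ can always be taken empty. This is false.

\begin{Proposition}\label{Prop.example}
Let $\Omega=(0,1)$ and $b=0$. There are a damping $a$ with values $\pm1$ and $m=1$, a datum $\Phi\neq0$ and a sequence $\alpha_k\to\infty$ such that $\omega_{\alpha_k}(\Phi)\leq\frac34\alpha_k$.
\end{Proposition}
\begin{proof}
For each $n\geq1$, place an open interval of length $8^{-n}$ at the centre of every dyadic interval of length $2^{-n}$. Their union $\Omega_+$ has measure at most $1/3$. Put $a:=1$ on $\Omega_+$ and $a:=-1$ elsewhere. In the first three steps all functions are real and $\alpha$ is large.

\emph{The fast modes.} Let $L(\lambda):=T(\lambda,\alpha\lambda)$. For $\lambda\geq\frac34\alpha$ we have $L'(\lambda)\geq\alpha/2$ and $L(\lambda)\geq S_0-\alpha^2/4$, while $L(\alpha)>0$. So on this half-line $L$ has a kernel only at $N\leq\alpha$ points $\lambda_i<\alpha$. Each kernel is spanned by one function~$v_i$. Subtracting their equations and normalizing, we get
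$$
  \big(v_i,(\lambda_i+\lambda_l+\alpha a)v_l\big)=\delta_{il},\qquad
  \|v_i\|^2\leq2/\alpha,\qquad\|v_i'\|^2\leq\alpha/2 .
$$
For $\xi\in\Real^N$ and $v:=\sum\xi_iv_i$, it follows that
$$
  |\xi|^2=\Big(v,\sum\xi_i(2\lambda_i+\alpha a)v_i\Big)\leq5\alpha\|v\|\,|\xi|,
  \qquad\|v'\|\leq\alpha|\xi| .
$$

\emph{A small correction.} Let $n$ be the least integer with $2^n\geq10\alpha^2$. In each of the intervals of length $8^{-n}$ take a smooth bump $\chi_j\geq0$ of integral one, with $\|\chi_j\|_{H^1}\leq C\alpha^9$. On the dyadic interval containing it, $|v-(\chi_j,v)|$ is at most the integral of~$|v'|$. Hence $\|v\|\leq\max_j|(\chi_j,v)|+2^{-n}\|v'\|$, and so
$$
  |\xi|\leq10\alpha\max_j|(\chi_j,v)| .
$$
By duality, for every $y\in\Real^N$ there is $g=\sum t_j\chi_j$ with $(g,v_i)=y_i$ and $\sum|t_j|\leq10\alpha|y|$. In particular $\|g\|_{H^1}\leq C\alpha^{10}|y|$.

Fix $\varphi\in C_0^\infty(\Omega_+)$ and take $y_i:=(\varphi,v_i)$. As $\lambda_i^2+\alpha\lambda_ia\geq\alpha^2$ on $\Omega_+$, Lemma~\ref{Lem.decay} gives $|y|\leq Ce^{-c\alpha}$. Thus $\varphi^\alpha:=\varphi-g$ tends to $\varphi$ in $H^1$ as $\alpha\to\infty$, and it belongs to
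$$
  X_\alpha:=\{u\in C_0^\infty(\Omega_+):\ (u,v_i)=0\ \text{ for all }i\}.
$$

\emph{Iteration.} Suppose that $\varphi\in X:=X_{\alpha_1}\cap\dots\cap X_{\alpha_k}$. This space is the common kernel of finitely many independent $H^1$-continuous functionals on $C_0^\infty(\Omega_+)$. Let $e_l\in C_0^\infty(\Omega_+)$ be a dual system. The matrix of the functionals on the $e_l^\alpha$ tends to the identity, and their values on $\varphi^\alpha$ tend to zero. So there are $t_l(\alpha)\to0$ with $\varphi^\alpha+\sum t_l(\alpha)e_l^\alpha\in X\cap X_\alpha$.

We can therefore choose $\alpha_{k+1}>\alpha_k+1$ and move $\varphi$ into $X\cap X_{\alpha_{k+1}}$ by an arbitrarily small step in~$H^1$. Starting from any $\varphi\neq0$ and taking sufficiently small summable steps, we reach a non-zero $\phi\in H_0^1(\Omega)$ which is orthogonal to the $v_i$ of every~$\alpha_k$.

\emph{The growth.} Let $\Phi:=\{0,\phi\}$ and fix $\alpha=\alpha_k$. The Laplace transform of $U_\alpha(t)\Phi$ is $\{u,\lambda u\}$ with $u:=L(\lambda)^{-1}\phi$. By~\eqref{est2}, the only singularities of $L^{-1}$ in $\re\lambda\geq\frac34\alpha$ are simple poles at the~$\lambda_i$. By the orthogonality, $u$ has none.

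For large $|\lambda|$ in this half-plane, $\|L(\lambda)^{-1}\|\leq C/|\lambda|$. This follows from~\eqref{est2} if $\re\lambda\leq2\alpha$, and from the real part of $L(\lambda)/\lambda$ otherwise. Testing the equation with its solution, we see that $L(\lambda)^{-1}$ is uniformly bounded from $L^2$ to $H_0^1$, and by duality from $H^{-1}$ to~$L^2$. The identity
$$
  \lambda^2u=\phi-L(\lambda)^{-1}(-\phi''+\alpha\lambda a\phi)
$$
gives $\|u\|=O(|\lambda|^{-2})$, and testing once more gives $\|u'\|=O(|\lambda|^{-1})$. By the Paley--Wiener theorem, $e^{-3\alpha t/4}U_\alpha(t)\Phi$ is square integrable in~$t$. It is then bounded, since $\|U_\alpha(t)\Phi\|_{\mathcal H}\leq C\|U_\alpha(t')\Phi\|_{\mathcal H}$ for $t-1\leq t'\leq t$.
\end{proof}

\section{Remarks and open questions}\label{Sec.remarks}

The number $\alpha_0$ in Theorem~\ref{Thm.all} must depend on the datum. If $\Omega$ is bounded and $a$ changes sign, the generator has negative eigenvalues for every large~$\alpha$ \cite[Thm.~2]{FK}, so some solution always decays.

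An example singled out in~\cite{FK} is $\Omega=\Real^d$, with $a$ negative in the unit ball, positive outside it and vanishing at infinity. If $a$ is continuous and $b=0$, only the zero solution is independent of~$\alpha$. By Theorem~\ref{Thm.rate}, every other solution grows at the rate $(m+o(1))\alpha$ outside a discrete set of parameters.

We leave three questions open. The first is whether, in situations like this one where $S_0$ has no spectral gap, such a solution can stay bounded along a sequence $\alpha_n\to\infty$. The second is whether the conditions on $m_\circ$ can be removed in general, as they can on a bounded interval. This concerns only very rough dampings, such as those which are negative just on a nowhere dense set. The third is whether $Z$ can be taken empty when $a$ and $\Omega$ are smooth.

\appendix

\section{Interior decay}\label{App.decay}

The following is a local version of Agmon's estimate~\cite{Agmon}.

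\begin{Lemma}\label{Lem.decay}
Let $u\in H^1(B)$ solve $-\Delta u+qu=0$ in a ball $B$. Suppose that $q\in L^\infty(B)$ and $\re(e^{i\vartheta}q)\geq Q>0$ for some $|\vartheta|<\pi/2$. Put $\kappa:=\frac12\sqrt{Q\cos\vartheta}$ and $r(x):=\mathrm{dist}(x,\partial B)$. Then
$$
  \|e^{\kappa r}u\|_{L^2(B)}\leq2\|u\|_{L^2(B)} .
$$
\end{Lemma}
\begin{proof}
Let $\chi:=e^{\kappa r}-1$. Multiply the equation by $e^{i\vartheta}\chi^2\bar u$, integrate and take real parts. With norms over~$B$, this gives
$$
  \cos\vartheta\,\|\chi\nabla u\|^2+Q\|\chi u\|^2\leq2\|\chi\nabla u\|\,\|u\nabla\chi\| .
$$
Hence $2\kappa\|\chi u\|\leq\|u\nabla\chi\|=\kappa\|(\chi+1)u\|$, and so $\|\chi u\|\leq\|u\|$.
\end{proof}

\section{Unique continuation}\label{App.ucp}

\begin{Lemma}\label{Lem.ucp}
Let $P:=S_\mu+\zeta$ with $\mu,\zeta\in\Real$ and $\inf\sigma(P)>0$. Let $\rho\in L^\infty(\Omega)$ be real and put $K:=P^{-1}\rho$. If $g\in\mathcal V$ and $K^jg$ vanishes on a ball $B$ for all $j\geq0$, then $\rho g=0$ in~$\Omega$.
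\end{Lemma}
\begin{proof}
The operator $K$ is bounded and self-adjoint on $\mathcal V$, equipped with the form of $P$ as inner product. By the spectral theorem, $F(K)g$ vanishes on $B$ for every bounded Borel function~$F$.

Fix $\delta>0$. Let $F_j(t):=(\delta/(2t))^j$ for $|t|\geq\delta$ and $F_j(t):=0$ otherwise, and put $g_j:=F_j(K)g$. Then $\sum\|g_j\|_{\mathcal V}^2<\infty$ and $Pg_j=2\delta^{-1}\rho\,g_{j+1}$. So $G:=(g_j)_{j\geq0}$ belongs to $H^2_{\rm loc}(\Omega;\ell^2)$, vanishes on $B$, and satisfies $|\Delta G|\leq C|G|$ on each compact subset of~$\Omega$.

Carleman's classical argument applies to such vector-valued functions. For $u\in H^2(\Real^d)$ with compact support avoiding the origin,
$$
  (\tau-2)\,\big\||x|^{-\tau}u\big\|\leq2\,\big\||x|^{2-\tau}\Delta u\big\|,
  \qquad\tau-\tfrac d2\in\{\tfrac12,\tfrac32,\dots\}.
$$
Indeed, the Mellin transform and the expansion in spherical harmonics of degree $l$ turn $|x|^2\Delta$ into multiplication by $(i\xi+\tau-\frac d2-l)(i\xi+\tau+\frac d2-2+l)$.

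Suppose that $G$ vanishes near a point, taken as the origin, and that $\{|x|\leq2r\}\subset\Omega$. Let $\chi$ be a cut-off supported in this ball and equal to one for $|x|\leq r$. Applying the inequality to each $\chi g_j$ and summing the squares, we get
$$
  (\tau-C)\,\big\||x|^{-\tau}\chi G\big\|\leq Cr^{-\tau}.
$$
Letting $\tau\to\infty$ shows that $G=0$ for $|x|<r$. As $\Omega$ is connected, $G=0$ everywhere. Thus $g_0=0$ for every $\delta$, which means that $Kg=0$, that is, $\rho g=0$.
\end{proof}

\end{document}
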